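# An optimal Julia–Wolff–Carathéodory theorem for infinitesimal generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Julia–Wolff–Carathéodory theorem for infinitesimal generators, with optimal error terms, valid at every boundary regular null point of the unit ball. It gives a necessary and sufficient radial condition for the exact analogue of Rudin's theorem, and removes the Hölder hypothesis from a theorem of Abate and Raissy. We also obtain a version for convex domains of finite type.

## 0. Introduction

A holomorphic self-map of the disk with finite dilation at a boundary point has an angular derivative there. On the half-plane $\Pi=\{\operatorname{Re}\xi>0\}$ this classical fact reads as follows.

**Theorem 0.1** (Julia–Wolff–Carathéodory). *Let $f$ be holomorphic on $\Pi$ with $\operatorname{Re}f\ge0$. Then $f(\xi)/\xi$ and $df/d\xi$ tend to $\inf_\Pi \operatorname{Re}f/\operatorname{Re}\xi$ as $\xi\to\infty$ in any sector $|\xi|\le M\operatorname{Re}\xi$.*

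In the unit ball $\mathbb B^n\subset\mathbb C^n$, $n\ge2$, it is enough to consider the boundary point $e_1$. We write
$$z=(z_1,z'),\qquad s=1-z_1,\qquad \partial_j=\partial/\partial z_j,\qquad \partial'=(\partial_2,\dots,\partial_n),$$
and we split maps into $\mathbb C^n$ as $f=(f_1,f')$. A map is *$K$-bounded* if it is bounded in each *Korányi region* $\{|s|<M(1-\|z\|)\}$. It has *restricted $K$-limit* $L$ if it tends to $L$ along every curve approaching $e_1$ in a Korányi region with $\|z'\|^2=o(|s|)$. Such curves are called *special and restricted*.

**Theorem 0.2** (Rudin [Ru, Section 8.5]). *Let $f\colon\mathbb B^n\to\mathbb B^n$ be holomorphic, with radial limit $e_1$ at $e_1$ and $\alpha=\liminf_{z\to e_1}\frac{1-\|f(z)\|}{1-\|z\|}<\infty$. Then*
$$\frac{1-f_1}{s},\quad s^{-1/2}f',\quad \partial_1f_1,\quad s^{1/2}\partial_1f',\quad s^{-1/2}\partial'f_1,\quad \partial'f'$$
*are $K$-bounded, and the first five have restricted $K$-limits $\alpha,0,\alpha,0,0$.*

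In this situation $e_1$ is called a *boundary regular fixed point* of $f$.

Now let $(\varphi_t)_{t\ge0}$ be a continuous semigroup of holomorphic self-maps. It is the flow of a holomorphic vector field $G$, its *infinitesimal generator*: $\partial\varphi_t/\partial t=G\circ\varphi_t$ (see [A]). By [BCD, Theorem 0.4], $e_1$ is a boundary regular fixed point of all the $\varphi_t$ exactly when the *dilation*
$$\beta=2\sup_{z\in\mathbb B^n}\operatorname{Re}\left[\frac{\langle G(z),z\rangle}{1-\|z\|^2}-\frac{G_1(z)}{1-z_1}\right]\tag{0.1}$$
is finite. As in [AR], we call $e_1$ a *boundary regular null point* if $\beta<\infty$ and $G(te_1)\to0$ as $t\to1^-$. Elin, Reich and Shoikhet showed that this can be tested on the radius.

**Theorem 0.3** ([ERS]). *Let $G$ be an infinitesimal generator with $G(te_1)\to0$. Then $\beta<\infty$ if and only if $\liminf_{t\to1^-}\operatorname{Re}G_1(te_1)/(t-1)<\infty$. In this case $G_1(te_1)/(t-1)\to\beta$.*

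The first analogue of Theorem 0.2 for generators is due to Bracci and Shoikhet [BS]. Assuming (0.2) below with $\gamma=1/2$, they obtained all six $K$-bounds and the two limits equal to $\beta$. The three vanishing limits were studied by Abate and Raissy.

**Theorem 0.4** ([AR]). *Let $G$ be an infinitesimal generator such that*
$$G_1/s\quad\text{and}\quad s^{-\gamma}G'\quad\text{are $K$-bounded}\tag{0.2}$$
*for some $0<\gamma<1/2$. Then $e_1$ is a boundary regular null point, the maps*
$$\frac{G_1}{z_1-1},\quad s^{-\gamma}G',\quad\partial_1G_1,\quad s^{1-\gamma}\partial_1G',\quad s^{-\gamma}\partial'G_1,\quad s^{1/2-\gamma}\partial'G'$$
*are $K$-bounded, and the first five have restricted $K$-limits $\beta,0,\beta,0,0$. The same holds for $\gamma=1/2$ if $e_1$ is in addition a Hölder boundary null point.*

The Hölder condition asks for an $\alpha>0$ such that $G_1/(z_1-1)=\beta+o((1-t)^\alpha)$ along all special restricted curves with $z_1\equiv t$. It can fail even for polynomial generators (Example 1.3).

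Three questions remain. Is the Hölder condition needed? Is the first hypothesis in (0.2) automatic at a boundary regular null point (see the discussions in [BS, Section 4.1], [AR] and [Ra])? And what is true without (0.2)?

The answers depend on a single quantity, computed on the radius:
$$\omega(t)=1+\|\partial'G'(te_1)\|.$$
Our first main theorem has no boundedness hypothesis.

**Theorem 0.5.** *Let $e_1$ be a boundary regular null point, with dilation $\beta$, of an infinitesimal generator $G$ on $\mathbb B^n$. Put $\omega=\omega(\|z\|)$ and $\sigma=\|z'\|\sqrt{\omega/|s|}$. Then, as $z\to e_1$ in any Korányi region:*

(i) $G_1/(z_1-1)-\beta=o(1)+O(\sigma^2)$;

(ii) $(\omega s)^{-1/2}G'=o(1)+O(\sigma)$;

(iii) $\partial_1G_1-\beta=o(1)+O(\sigma^2)$;

(iv) $(s/\omega)^{1/2}\partial_1G'=o(1)+O(\sigma)$;

(v) $(\omega s)^{-1/2}\partial'G_1=o(1)+O(\sigma)$;

(vi) $\omega^{-1}\partial'G'=O(1)$.

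The estimates are uniform in the region, where $\sigma$ need not be bounded. For power weights they give the following.

**Corollary 0.6.** *Let $e_1$ be a boundary regular null point of $G$, and let $-1/2\le\gamma\le1/2$. Then $s^{-\gamma}G'$ is $K$-bounded if and only if*
$$\partial'G'(te_1)=O\big((1-t)^{\gamma-1/2}\big),\tag{0.3}$$
*and this always holds for $\gamma=-1/2$. Under (0.3) the maps*
$$s^{1/2-\gamma}\Big(\frac{G_1}{z_1-1}-\beta\Big),\quad s^{-\gamma}G',\quad s^{1/2-\gamma}(\partial_1G_1-\beta),\quad s^{1-\gamma}\partial_1G',\quad s^{-\gamma}\partial'G_1,\quad s^{1/2-\gamma}\partial'G'$$
*are $K$-bounded, and the first five have restricted $K$-limit $0$. Moreover, $G_1/(z_1-1)$ and $\partial_1G_1$ tend to $\beta$ when $z\to e_1$ in a Korányi region with $\|z'\|=o(|s|^{3/4-\gamma/2})$.*

*In particular, the conclusion of Theorem 0.4 holds with $\gamma=1/2$ if and only if $\partial'G'$ is bounded on the radius.*

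Since (0.2) with $\gamma=1/2$ makes $e_1$ a boundary regular null point by Theorem 0.3, the Hölder condition can be deleted from Theorem 0.4.

**Remark 0.7.** Examples 1.3 and 1.4 show that these statements are sharp.

- All the $O$-terms in Theorem 0.5 are attained, and no $o(1)$ can be replaced by a fixed positive power of $|s|$.
- For each $\gamma<1/2$, the first hypothesis in (0.2) can fail at a boundary regular null point satisfying the second. For $\gamma=1/2$ it cannot, by Corollary 0.6.
- No exponent larger than $-1/2$ works for all generators.
- Theorem 0.4 is false for every $\gamma>1/2$.

Inside cones, the differential of $G_1$ converges with no weight at all, even if $G$ does not vanish radially.

**Theorem 0.8.** *Let $G$ be an infinitesimal generator on $\mathbb B^n$ with $\beta<\infty$. There are a positive semidefinite Hermitian matrix $H$ and a vector $w_0\in\mathbb C^{n-1}$ such that, with $v_0=Hw_0$,*
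$$G(z)=(0,\;v_0-Hz'/s)+o(1),\qquad s\,\partial'G'\to-H,$$
$$\partial_1G_1\to\beta-\langle w_0,v_0\rangle,\qquad \partial'G_1\to-\langle\,\cdot\,,v_0\rangle$$
*as $z\to e_1$ non-tangentially. Thus $e_1$ is a boundary regular null point if and only if $v_0=0$. In that case $G_1/(z_1-1)$ also has non-tangential limit $\beta$.*

Our second main theorem concerns more general domains. An extension of Theorem 0.4 to strongly convex domains was announced in [Ra]; we do not know of a published version. For maps, Arosio and Fiacchi [AF] have extended Theorem 0.2 to bounded convex domains $D$ of finite type. This means that, for some $L$, the boundary is $C^L$ and has order of contact at most $L$ with every complex line.

Given $p\in\partial D$, take unitary coordinates centered at $p$ in which $e_1$ is the outer normal and $e_1,\dots,e_n$ is adapted to the multitype flag, as in [AF]. Let $m_j$ be the order of contact of $\mathbb Ce_j$ with $\partial D$. Thus $m_1=1$, and $m_j\ge2$ for $j\ge2$, with equality if $D$ is strongly convex.

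Let $\delta$ be the distance from $\partial D$. A sequence tending to $p$ *$K$-converges* if $z_j=O(\delta^{1/m_j})$ along it for all $j$. It *$K'$-converges* if, in addition, $z_j=o(\delta^{1/m_j})$ for $j\ge2$. These are the usual intrinsic notions, by [AF, Theorem 1.4]. The point $p$ is a *boundary regular fixed point* of a self-map $f$ if $f$ has $K$-limit $p$ at $p$ and finite dilation there. Finite dilation means $\liminf_{z\to p}[k_D(z_0,z)-k_D(z_0,f(z))]<\infty$, where $k_D$ is the Kobayashi distance and $z_0\in D$.

For small $r>0$ put
$$\omega_D(r)=1+\max_{i,j\ge2}\;r^{1/m_j-1/m_i}\,|\partial_jG_i(-re_1)|.$$

**Theorem 0.9.** *Let $G$ generate a semigroup $(\varphi_t)$ on a bounded convex domain $D$ of finite type. If $p$ is a boundary regular fixed point of every $\varphi_t$, there is $\beta\in\mathbb R$ such that, with $\omega=\omega_D(\delta(z))$:*

(i) *along $K$-convergent sequences, $G_i=O(\omega\delta^{1/m_i})$ and $\partial_jG_i=O(\omega\delta^{1/m_i-1/m_j})$ for all $i,j$;*

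(ii) *along $K'$-convergent sequences, $G_1/z_1=\beta+o(\omega)$, $\partial_1G_1=\beta+o(\omega)$, and, for $j\ge2$,*
$$G_j=o(\omega\delta^{1/m_j}),\qquad\partial_1G_j=o(\omega\delta^{1/m_j-1}),\qquad\partial_jG_1=o(\omega\delta^{1-1/m_j}).$$

*Moreover, an arbitrary generator satisfies $G_i=O(\delta^{1/m_i})$ for all $i$ along all $K$-convergent sequences if and only if $p$ is a boundary regular fixed point of every $\varphi_t$ and $\omega_D$ is bounded near $0$. In this case* (i) *and* (ii) *hold with $\omega=1$.*

The proofs in [AR] evaluate the inequality contained in (0.1) along suitable curves. In the ball we use instead that this inequality expresses the positivity of a biharmonic function. Theorem 0.9 is proved independently, by scaling; it does not contain the finer error terms of Theorem 0.5.

## 1. Proofs

The Cayley transform $\zeta=(1+z_1)/s$, $w=z'/s$ maps $\mathbb B^n$ onto
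$$\Sigma=\{(\zeta,w):\rho>0\},\qquad \rho=\operatorname{Re}\zeta-\|w\|^2=\frac{1-\|z\|^2}{|s|^2},$$
and $s=2/(\zeta+1)$. Assume $\beta<\infty$. We push $G$ forward and add $\beta(\zeta,w/2)$, which generates automorphisms of $\Sigma$. The resulting field is $X=(A,B)$, where
$$A=\frac{2G_1}{s^2}+\beta\zeta,\qquad B=\frac{G'+G_1w}{s}+\frac\beta2w.$$
The derivative of $\rho$ along $X$ is
$$u=\operatorname{Re}h,\qquad h=A-2\langle B,w\rangle.$$
Differentiating $\log\rho$ shows that $u/\rho$ equals $\beta$ minus twice the real part in (0.1). Hence
$$u\ge0,\qquad\inf_\Sigma u/\rho=0.\tag{1.1}$$

To return to the ball, put
$$g=\beta-\frac{A+\beta}{\zeta+1},\qquad F=B+\Big(g-\frac\beta2\Big)w,\qquad E=(\zeta+1)\partial_\zeta+\sum_jw_j\partial_{w_j}.$$
Since $s\partial_1=E$ and $s\partial'=\partial_w$, we have
$$\begin{aligned}G_1&=-sg,&\partial_1G_1&=g-Eg,&\partial'G_1&=-\partial_wg,\\ G'&=sF,&\partial_1G'&=EF-F,&\partial'G'&=\partial_wF.\end{aligned}\tag{1.2}$$

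The Laplacian of $h$, whether in $w$ or in $(\zeta,w)$, is the holomorphic function $-8\sum_j\partial_{w_j}B_j$. So $h$ and $u$ are biharmonic in both senses. We shall use the standard interior estimates: on a compact set, each derivative of a biharmonic function is bounded by a constant times the $L^1$ norm of the function on a neighbourhood.

**Proof of Theorem 0.8.** The functions $h(\cdot,w)$ are, up to normalization, the slice reductions of [BCD] and [BS]; see also [S]. Theorem 0.1, applied to $f(\xi)=h(\xi+\|w\|^2,w)$, gives
$$\frac{h(\zeta,w)}\zeta\to q(w):=\inf_\zeta\frac{u(\zeta,w)}{\rho(\zeta,w)}$$
as $\zeta\to\infty$ in a sector. By Schwarz's lemma, $|f(\xi)|\le C|f(1)||\xi|$ for $|\xi|\ge1$ in a sector, with $C$ depending only on the sector. So the biharmonic functions $h(\zeta,\cdot)/\zeta$ are locally uniformly bounded on $\mathbb C^{n-1}$. They therefore converge to $q$ locally uniformly with all derivatives.

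All second derivatives of $h$ in $\bar w$ vanish, hence so do those of $q$. Since $q$ is real, its second derivatives in $w$ vanish too. Thus $q$ is a Hermitian form plus a real affine function. By (1.1) its infimum is $0$, and so
$$q(w)=\langle H(w-w_0),w-w_0\rangle$$
for some $H\ge0$ and some $w_0$. From $B=-\frac12\partial_{\bar w}h$ and $A=h+2\langle B,w\rangle$ we get
$$B/\zeta\to\tfrac12(v_0-Hw),\qquad A/\zeta\to-\langle w-w_0,v_0\rangle.\tag{1.3}$$
Consequently $g\to\beta+\langle w-w_0,v_0\rangle$ and $sF\to v_0-Hw$, locally uniformly in $w$. By Cauchy's estimates the $w$-derivatives converge as well, and $\zeta\partial_\zeta g\to0$.

When $z\to e_1$ non-tangentially, $w$ stays bounded and $\zeta\to\infty$ in a sector. All the assertions now follow from (1.2). ∎

Theorem 0.5 requires two lemmas on the Taylor expansion of $X$ in $w$. Write
$$a(\zeta)=A(\zeta,0),\quad b(\zeta)=B(\zeta,0),\quad c(\zeta)=\partial_wA(\zeta,0),\quad T(\zeta)=-\partial_wB(\zeta,0).$$

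**Lemma 1.1.** *For every compact $\mathcal K\subset\Sigma$ there is $C$ such that every holomorphic field $X$ on $\Sigma$ with $u\ge0$ satisfies*
$$\|\partial_\zeta X\|+\|\partial_w^2X\|\le C\mu\quad\text{on }\mathcal K,\qquad\text{where }\mu=\operatorname{Re}a(1)+|\operatorname{Re}\operatorname{tr}T(1)|.$$

*Proof.* The mean of $u(\zeta,\cdot)$ on the sphere $\|w\|=r$ is
$$U_r(\zeta)=\operatorname{Re}a(\zeta)+\frac{2r^2}{n-1}\operatorname{Re}\operatorname{tr}T(\zeta).$$
This is a nonnegative harmonic function on $\{\operatorname{Re}\zeta>r^2\}$.

Let $V\subset\Pi$ be a compact neighbourhood of $1$ and of the projection of $\mathcal K$. Fix $r_0>0$ with $r_0^2<\min_V\operatorname{Re}\zeta$. Harnack's inequality for $U_0$ and $U_{r_0}$ gives $\operatorname{Re}a+|\operatorname{Re}\operatorname{tr}T|\le C\mu$ on $V$. Since $u\ge0$, its $L^1$ norm on $\Sigma\cap\{\zeta\in V\}$ is at most $C\mu$. Hence the derivatives of $u$ of order at most three are bounded by $C\mu$ on $\mathcal K$.

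Let $\mathcal D$ be $\partial_\zeta$ or $\partial_{w_k}\partial_{w_l}$. Then $\mathcal D\bar h=0$, so
$$2\mathcal Du=\mathcal DA-2\langle\mathcal DB,w\rangle,\qquad \partial_{\bar w_j}\mathcal Du=-\mathcal DB_j.$$
These identities bound first $\mathcal DB$ and then $\mathcal DA$. ∎

Assume now that $e_1$ is a boundary regular null point. By (1.3), $a(\zeta)=o(|\zeta|)$ in sectors. For $R\ge1$ put $W(R)=1+\|T(R)\|$, and apply Lemma 1.1 to
$$\big(R^{-1}A(R\zeta,\sqrt R\,w),\;R^{-1/2}B(R\zeta,\sqrt R\,w)\big).$$
For this field $\mu\le CW(R)$. By Cauchy's estimates in $w$, the derivative of $\xi\mapsto T(R\xi)$ is $O(W(R))$ on compact subsets of $\Pi$. Hence so is $T(R\xi)$. In particular,
$$W(R_1)\asymp W(R_2)\quad\text{if }R_1\asymp R_2.\tag{1.4}$$

From now on $R=|\zeta|\ge1$ and $W=W(R)$. For $M>1$ let $\Gamma_M=\{|\zeta|\le M\rho\}\subset\Sigma$. If $(\zeta,w)\in\Gamma_M$, then $(\zeta/R,w/\sqrt R)$ lies in a fixed compact subset of $\Sigma$. Therefore
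$$T=O(W),\qquad\partial_w^2A=O(W),\qquad\partial_w^2B=O(W/\sqrt R)\qquad\text{in }\Gamma_M.\tag{1.5}$$

**Lemma 1.2.** *As $\zeta\to\infty$ in a sector, $\|b(\zeta)\|+\|c(\zeta)\|=o(\sqrt{RW})$.*

*Proof.* We combine (1.1) with the hyperbolic monotonicity of generators (cf. [RS]). By the Schwarz–Pick lemma, holomorphic self-maps of $\Sigma$ do not increase
$$\frac{|\zeta+\bar\zeta_*-2\langle w,w_*\rangle|^2}{\rho(\zeta,w)\,\rho(\zeta_*,w_*)},$$
and automorphisms preserve it. So its logarithmic derivative along $X$ is nonpositive. For $(\zeta_*,w_*)=(x,0)$ with $x>0$, this says
$$f:=\frac u\rho+\frac{\operatorname{Re}a(x)}x-2\operatorname{Re}\frac{A+\overline{a(x)}-2\langle w,b(x)\rangle}{\zeta+x}\ge0.$$

Let the sector be $|\zeta|\le M\operatorname{Re}\zeta$. Fix $\eta>0$ with $\eta^2\le1/(2M)$, and then $x$ with $\operatorname{Re}a(x)/x\le\eta^2$. Below, $R$ is large in terms of $\eta$ and $x$, while the constants are independent of both.

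Given a unit vector $v$, restrict $u$ and $f$ to the circle
$$w=re^{i\theta}v,\qquad r=\eta\sqrt{R/W}.$$
On this circle $\rho$ is constant and at least $R/(2M)$. By (1.5) and $a(\zeta)=o(R)$, the Fourier coefficients in $\theta$ satisfy
$$\hat u(0)=\operatorname{Re}a(\zeta)+2r^2\operatorname{Re}\langle T(\zeta)v,v\rangle\le C\eta^2R,$$
$$\hat f(0)=\frac{\hat u(0)}\rho+\frac{\operatorname{Re}a(x)}x-2\operatorname{Re}\frac{a(\zeta)+\overline{a(x)}}{\zeta+x}\le C\eta^2,$$
and
$$\hat u(1)=\frac r2\,c(\zeta)v-r\langle v,b(\zeta)\rangle+O\Big(\frac{r^3W}{\sqrt R}\Big),\qquad \hat f(1)=\frac{\hat u(1)}\rho-r\,\frac{c(\zeta)v-2\langle v,b(x)\rangle}{\zeta+x}.$$

Positivity gives $|\hat u(1)|\le\hat u(0)$ and $|\hat f(1)|\le\hat f(0)$. The formula for $\hat f(1)$ then yields
$$|c(\zeta)v|\le C\eta^2R/r+2\|b(x)\|\le C'\eta\sqrt{RW}.$$
Since $r^3W/\sqrt R\le\eta^2R$, the formula for $\hat u(1)$ yields a bound of the same form for $|\langle v,b(\zeta)\rangle|$. The bounds are uniform in $v$, and $\eta$ is arbitrarily small. ∎

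**Proof of Theorem 0.5.** A Korányi region is mapped into some $\Gamma_M$, and near $e_1$ it satisfies $1-\|z\|\asymp|s|\asymp1/R$. By (1.2),
$$\partial'G'(te_1)=-T(x)+\big(g(x,0)-\beta/2\big)I,\qquad x=\frac{1+t}{1-t},$$
and $g(x,0)$ is bounded for $x\ge1$. So (1.4) gives $\omega\asymp W$. We may therefore replace $\omega$ by $W$ and $\sigma$ by $\|w\|\sqrt{W/R}$. Note that then $\sigma^2\le W$.

Let $\mathcal E_j$ denote any quantity that is $o(1)+O(\sigma^j)$ as $R\to\infty$ in $\Gamma_M$. In particular $\sigma\mathcal E_1=\mathcal E_2$. Taylor's formula in $w$, together with (1.5) and Lemma 1.2, gives
$$\begin{aligned}A&=a+cw+O(W\|w\|^2)=R\,\mathcal E_2,&\partial_wA&=c+O(W\|w\|)=\sqrt{RW}\,\mathcal E_1,\\ B&=b+O(W\|w\|)=\sqrt{RW}\,\mathcal E_1,&\partial_wB&=O(W).\end{aligned}$$

Moving $\zeta$ by at most $R/(2M)$, with $w$ fixed, keeps a point of $\Gamma_M$ inside $\Gamma_{3M}$ and changes $R,W,\sigma$ by bounded factors. Cauchy's estimates thus give $\partial_\zeta A=\mathcal E_2$ and $R\,\partial_\zeta B=\sqrt{RW}\,\mathcal E_1$. Hence $EA=R\,\mathcal E_2$ and $EB=\sqrt{RW}\,\mathcal E_1$. It follows that
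$$g-\beta=\mathcal E_2,\qquad Eg=\frac{A+\beta-EA}{\zeta+1}=\mathcal E_2,\qquad\partial_wg=\sqrt{W/R}\;\mathcal E_1.$$
By (1.2), this proves (i), (iii) and (v).

In particular $g$ and $Eg$ are $O(W)$. Since $W\|w\|=\sqrt{RW}\,\sigma$, we obtain
$$F=\sqrt{RW}\,\mathcal E_1,\qquad EF=EB+\big(Eg+g-\beta/2\big)w=\sqrt{RW}\,\mathcal E_1,$$
$$\partial_wF=\partial_wB+(g-\beta/2)I+w\,\partial_wg=O(W).$$
By (1.2), this proves (ii), (iv) and (vi). ∎

**Proof of Corollary 0.6.** The points $(t,z')$ with $\|z'\|\le\frac12\sqrt{1-t}$ lie in a fixed Korányi region. So the $K$-boundedness of $s^{-\gamma}G'$ implies (0.3), by Cauchy's estimates. Theorem 0.8 gives (0.3) for $\gamma=-1/2$.

Conversely, (0.3) gives $\omega=O(|s|^{\gamma-1/2})$ in Korányi regions. Put $\eta=\|z'\|/|s|^{1/2}\le\sqrt2$, so that $\sigma=\eta\sqrt\omega$. Since $\omega\ge1$, Theorem 0.5 shows that the first five maps are $o(1)+O(\eta)$ and the sixth is $O(1)$. Along special restricted curves $\eta\to0$.

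Finally, $\sigma\to0$ when $\|z'\|=o(|s|^{3/4-\gamma/2})$, and then Theorem 0.5(i) and (iii) give the limit $\beta$. ∎

**Proof of Theorem 0.9.** Put $\Lambda_r=\operatorname{diag}(r^{1/m_1},\dots,r^{1/m_n})$, $D_r=\Lambda_r^{-1}D$ and $y_0=-e_1$. We use three known facts.

(a) *Scaling* ([Y], [G]; see [AF, Section 6]). Let $d$ be the signed distance from $\partial D$, negative in $D$. As $r\to0$, the convex functions $r^{-1}d(\Lambda_ry)$ converge locally uniformly to $\operatorname{Re}y_1+P(y')$. Here $P\ge0$ is a convex polynomial, homogeneous of degree one under $\Lambda_r$. The limit domain $D_0=\{\operatorname{Re}y_1+P(y')<0\}$ contains no complex affine line.

(b) *Normality.* Let $r_k\to0$, and let $f_k$ be holomorphic self-maps of $D_{r_k}$ with $f_k(y_0)$ in a compact subset of $D_0$. Then a subsequence converges locally uniformly to a self-map of $D_0$. Indeed, by (a), $D_0$ has $n$ supporting half-spaces with $\mathbb C$-independent normals, and they are limits of half-spaces containing $D_{r_k}$. So Montel's theorem and the maximum principle apply. This also shows that $D_0$ is biholomorphic to a bounded domain.

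(c) *Maps* ([AF, Theorem 1.3]). A holomorphic self-map $f$ of $D$ with finite dilation at $p$ has a $K$-limit there. If this limit is $p$, there is $\alpha>0$ such that $\partial_1f_1\to\alpha$ and $\partial_1f_j=o(\delta^{1/m_j-1})$ for $j\ge2$, along $K'$-convergent sequences.

The field $G^r=\Lambda_r^{-1}G\circ\Lambda_r$ generates $\varphi_t^r=\Lambda_r^{-1}\varphi_t\circ\Lambda_r$ on $D_r$. Fix a closed ball $\mathcal B\subset D_0$ with center $y_0$ and radius $2\tau_0$. For small $r$ put
$$N(r)=1+\max_{\mathcal B}\|G^r\|.$$
Cauchy's estimates give $\omega_D\le CN$.

*Step 1: compactness.* Let $r_k\to0$. The field $Y_k=G^{r_k}/N(r_k)$ has flow $\psi_t^k=\varphi^{r_k}_{t/N(r_k)}$, and
$$\|\psi_t^k(y)-y\|\le t\qquad\text{for }\|y-y_0\|\le\tau_0,\ t\le\tau_0.$$
By (b) and the identity principle, $\psi_t^k\to\mathrm{id}$ locally uniformly on $D_0$ as $(k,t)\to(\infty,0)$.

Given a compact $\mathcal K\subset D_0$, there is therefore $\tau>0$ such that $\|\psi_t^k-\mathrm{id}\|\le1$ and $\|d\psi_t^k-I\|\le1/2$ on $\mathcal K$, for $t\le\tau$ and large $k$. The classical identity
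$$\psi_\tau^k(y)-y=\Big(\int_0^\tau d(\psi_t^k)_y\,dt\Big)Y_k(y)$$
then gives $\|Y_k\|\le2/\tau$ on $\mathcal K$.

Passing to a subsequence, we have $Y_k\to Y$ locally uniformly on $D_0$ and $1/N(r_k)\to\lambda\in[0,1]$. Note that $\max_{\mathcal B}\|Y\|=1-\lambda$. By (b), for large $k$ the sets $\psi_t^k(\mathcal K)$, $t\le\tau_0$, lie in a fixed compact subset of $D_0$. So for $t\le\tau_0$ the flow $\psi_t$ of $Y$ is defined on all of $D_0$, and $\psi_t^k\to\psi_t$ locally uniformly.

*Step 2: the limit on the normal line.* Assume that $p$ is a boundary regular fixed point of every $\varphi_t$. Integrating (c) along the inner normal, we find $\alpha_t>0$ such that
$$\varphi_t^r(xy_0)\to\alpha_t\,xy_0\qquad(r\to0),$$
locally uniformly in $x>0$, for each fixed $t$. By (b), $\alpha_{t+\theta}=\alpha_t\alpha_\theta$. The function $t\mapsto\alpha_t$ is measurable, being a pointwise limit of continuous functions. So $\alpha_t=e^{\beta t}$ for some $\beta\in\mathbb R$.

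We need this convergence at varying times, and we borrow the argument of the uniform convergence theorem for regularly varying functions [BGT, Section 1.2]. Fix $t\le\tau_0$ and put
$$t_k=t/N(r_k),\qquad \varepsilon_k(\theta)=\min\Big\{1,\ \max_{1\le x\le2}\|\varphi_\theta^{r_k}(xy_0)-e^{\beta\theta}xy_0\|\Big\}.$$
Then $t_k\to\lambda t$, and $\varepsilon_k\to0$ pointwise. By dominated convergence,
$$\int_0^1\varepsilon_k(\theta+t_k)\,d\theta\le\int_0^{1+\tau_0}\varepsilon_k(\theta)\,d\theta\to0.$$
So there is $\theta$ such that $\varepsilon_k(\theta+t_k)\to0$ along a subsequence. Passing to the limit in $\varphi^{r_k}_{\theta+t_k}=\psi_t^k\circ\varphi_\theta^{r_k}$ gives
$$\psi_t(e^{\beta\theta}xy_0)=e^{\beta(\theta+\lambda t)}xy_0\qquad(1\le x\le2).$$
By the identity principle, $\psi_t(\xi e_1)=e^{\lambda\beta t}\xi e_1$ whenever $\operatorname{Re}\xi<0$.

The first component of $\psi_t$ has negative real part. For $j\ge2$, the domain $D_0$ contains a disk centered at $\xi e_1$, in the direction $e_j$, of radius comparable to $|\operatorname{Re}\xi|^{1/m_j}$. Schwarz's lemma on this disk gives
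$$|\partial_j(\psi_t)_1(\xi e_1)|\le C|\operatorname{Re}\xi|^{1-1/m_j}.$$
This holomorphic function of $\xi$ thus tends to zero on the imaginary axis, and so it vanishes identically. Differentiating at $t=0$, we obtain
$$Y(\xi e_1)=\lambda\beta\,\xi e_1,\qquad\partial_1Y(\xi e_1)=\lambda\beta e_1,\qquad\partial_jY_1(\xi e_1)=0\quad(j\ge2).\tag{1.6}$$

*Step 3: $N\asymp\omega_D$ near $0$.* Otherwise we can choose $r_k\to0$ with $\omega_D(r_k)/N(r_k)\to0$. Then $\lambda=0$ and $\partial'Y'(y_0)=0$. By (1.6), $Y(y_0)=0$ and $dY_{y_0}=0$. Cartan's uniqueness theorem gives $\psi_t=\mathrm{id}$, so $Y=0$. This contradicts $\max_{\mathcal B}\|Y\|=1$.

*Step 4: proof of* (i) *and* (ii). Let $z^k$ be a $K$-convergent sequence, and put $r_k=\delta(z^k)$ and $y^k=\Lambda_{r_k}^{-1}z^k$. The sequence $y^k$ is bounded. By (a), its limit points satisfy $\operatorname{Re}y_1+P(y')=-1$, so they lie in $D_0$. Moreover,
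$$\Lambda_{r_k}^{-1}G(z^k)=N(r_k)\,Y_k(y^k),\qquad\Lambda_{r_k}^{-1}\,dG_{z^k}\,\Lambda_{r_k}=N(r_k)\,d(Y_k)_{y^k}.$$
Steps 1 and 3, applied to arbitrary subsequences, give (i). If $z^k$ is $K'$-convergent, the limit points have the form $\xi e_1$, and (1.6) gives (ii).

*Step 5: the last assertion.* One implication follows from (i). For the other, suppose $G_i=O(\delta^{1/m_i})$ along all $K$-convergent sequences. If $y^k\in\mathcal B$ and $r_k\to0$, then $\Lambda_{r_k}y^k$ is $K$-convergent with $\delta\asymp r_k$, by (a). Hence $N$ and $\omega_D$ are bounded near $0$.

For small $t$ we then have $\varphi_t^r(y_0)\in\mathcal B$ for all small $r$. By (b) and the semigroup law, for every $t$ the points $\varphi_t^r(y_0)$ stay in a compact subset of $D_0$ as $r\to0$. Thus $\varphi_t(-re_1)$ tends to $p$ and remains at bounded Kobayashi distance from $-re_1$. So $\varphi_t$ has finite dilation at $p$, and by (c) its $K$-limit is $p$. ∎

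We close with the examples announced in Remark 0.7. They are fields on $\mathbb B^2$ with $\operatorname{Re}\langle G(z),z\rangle\le0$. Such a field is a generator, because the norm does not increase along its trajectories.

**Example 1.3.** This is a variant of [AR, Example 1.2]. For $0\le\alpha\le1$ let
$$G(z)=s^{-\alpha}\big(c_\alpha z_2^2,\,-z_2\big),\qquad c_\alpha=\cos(\pi\alpha/2).$$
Since $\operatorname{Re}s^{-\alpha}\ge c_\alpha|s|^{-\alpha}$, this is a generator. It vanishes on the radius, so $e_1$ is a boundary regular null point with $\beta=0$. In Korányi regions,
$$\omega\asymp|s|^{-\alpha},\qquad\sigma^2\asymp|z_2|^2|s|^{-1-\alpha},$$
and (0.3) holds exactly for $\gamma\le1/2-\alpha$.

For $0<\alpha<1$, the six left-hand sides in Theorem 0.5 have moduli comparable to $\sigma^2,\sigma,\sigma^2,\sigma,\sigma,1$. So the $O$-terms are attained, and the exponent $3/4-\gamma/2$ in Corollary 0.6 is sharp for $\gamma=1/2-\alpha$. Furthermore, $G_1/(z_1-1)$ and $\partial_1G_1$ are unbounded as $t\to1^-$ along the special restricted curve $\big(t,(1-t)^{1/2+\alpha/4}\big)$. In particular, the first hypothesis in (0.2) fails.

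For $\alpha=1$, condition (0.3) fails for every $\gamma>-1/2$.

For $\alpha=0$ we get $G=(z_2^2,-z_2)$, which satisfies (0.2) with $\gamma=1/2$. Along the special restricted curve with $z_1=t$ and $z_2^2=(1-t)/|\log(1-t)|$, for $t$ near $1$, we have $|G_1/(z_1-1)|=1/|\log(1-t)|$. So $e_1$ is not a Hölder boundary null point.

**Example 1.4.** Let $1<\kappa\le2$. For $C$ large and $c_0>0$ small, the function $Q=Cs-s^\kappa$ satisfies
$$\operatorname{Re}Q\ge\operatorname{Re}s+c_0|s|^\kappa\qquad\text{for }|1-s|<1.$$
Indeed, $-\operatorname{Re}s^\kappa\ge c_0|s|^\kappa$ when $|\arg s|$ is close to $\pi/2$, and $|s|^\kappa=O(\operatorname{Re}s)$ elsewhere.

Given $\gamma>1/2$, take $\kappa=\min\{2,2\gamma\}$ and
$$G(z)=\big(-z_1Q,\ \varepsilon z_1^2s^\gamma\big).$$
Since $|z_2|^2\le2\operatorname{Re}s$, we have $|z_2||s|^\gamma=O(\operatorname{Re}Q)$. So $G$ is a generator for small $\varepsilon>0$. It satisfies (0.2), but $s^{-\gamma}G_2\to\varepsilon\ne0$. Thus Theorem 0.4 does not extend beyond $\gamma=1/2$.

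Finally, for $0\le\alpha<1$, $1<\kappa<2$ and $0<\varepsilon\le\sqrt{c_0c_\alpha}$, let
$$G(z)=\big(-z_1Q+\varepsilon z_2s^{(\kappa-\alpha)/2},\ -z_2s^{-\alpha}+\varepsilon z_1s^{(\kappa-\alpha)/2}\big).$$
Then
$$\operatorname{Re}\langle G(z),z\rangle\le-c_0|z_1|^2|s|^\kappa-c_\alpha|z_2|^2|s|^{-\alpha}+2\varepsilon|z_1z_2||s|^{(\kappa-\alpha)/2}\le0.$$
The point $e_1$ is a boundary regular null point with $\beta=C$ and $\omega(t)\asymp(1-t)^{-\alpha}$. On the radius $\sigma=0$. There the left-hand sides of Theorem 0.5(i) and (iii) have exact order $(1-t)^{\kappa-1}$, and those of (ii), (iv) and (v) have exact order $(1-t)^{(\kappa-1)/2}$. Since $\kappa$ can be arbitrarily close to $1$, none of the terms $o(1)$ can be replaced by a fixed positive power of $|s|$.
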